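\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,multicol,tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\Pn}{\mathcal P_n}
\newcommand{\Pfd}{\mathcal P_n^{\textup{fd}}}
\newcommand{\PPfd}{\mathscr P\mathcal P_n^{\textup{fd}}}
\newcommand{\Tn}{\mathcal T_n}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\On}{\mathcal O_n}
\newcommand{\bn}{\mathbf n}
\newcommand{\ol}{\overline}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Sgp}[2]{\mathsf{Sgp}\langle#1:#2\rangle}
\newcommand{\Mon}[2]{\mathsf{Mon}\langle#1:#2\rangle}
\newcommand{\pfpart}[1]{\medskip\noindent#1.}
\newcommand{\dia}[3]{\begin{scope}[shift={(#1,0)}]
\foreach \x in {1,...,5}{\fill(\x,2)circle(.17);\fill(\x,0)circle(.17);}
\draw (4,2)--(4,0) (5,2)--(5,0); #2 \node at (3,-1){#3};\end{scope}}

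\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title{A short proof of the presentations for\\ semigroups of full-domain partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Carroll, East and Fresacher found presentations for the full-domain partition monoid, for its singular ideal, and for its planar submonoid. We derive all three from a single induction, which removes one connection at a time from the lower row of a partition. The planar case, previously the hardest, is proved from first principles. The other two cases use only the known presentations for the full transformation monoid and its singular ideal.
\end{abstract}

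\tableofcontents

\section{Introduction}\label{sect:intro}

Partition monoids underlie the partition algebras of Martin and Jones \cite{Martin,Jones}, and they contain many classical semigroups of mappings. Defining relations for these semigroups have a long history. For full transformations see \cite{Aiz58,Lavers}, for singular ones \cite{East13}, and for order-preserving ones \cite{Aiz62,Solomon}. Equivalence relations and uniform block bijections are treated in \cite{FitzGerald}, and the partition monoid itself in \cite{East11}.

The \emph{full-domain partition monoid} $\Pfd$ is a more recent arrival, due to East and Gray \cite{EG} and to Stokes \cite{Stokes}. Its elements can be pictured as transformations in which some of the lower vertices have been joined together. Carroll, East and Fresacher \cite{CEF} gave presentations for $\Pfd$, for its singular ideal $\Sing(\Pfd)$, and for its planar submonoid $\PPfd$. Their proofs rest on the theory of action pairs \cite{CDEGZ}. One factorises the semigroup into transformations and a monoid of idempotents, takes a presentation for each factor, and studies the joins of a family of left congruences. In the planar case the second factor is a right regular band indexed by the planar equivalences, and its presentation has to be established first.

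Here we prove the same three theorems, with the same generators and relations, by a direct argument. Given a partition, consider the pair $i<j$ with $i$ as large as possible such that the lower vertices $i'$ and $j'$ are joined. A one-line calculation sorts any word so that this pair is created by its last factor. A transformation undoes that factor, and induction on $i$ then gives surjectivity and injectivity together. The sorted words need not be unique, so we never have to describe the monoid of idempotents, let alone present it. We use neither action pairs nor the presentations of \cite{FitzGerald}, and none of the three theorems is needed for the proof of another.

Several ingredients do come from earlier work. Conditions \ref{C1} and \ref{C2} below have the shape of the mixed relations in \cite{CDEGZ}. The elements we call $c_{ij}$, and the identities we verify for them, have counterparts in \cite[Sections 7, 8 and 9.4]{CEF}. Products ordered by their first subscripts serve as normal forms in \cite[Section 9.1]{CEF}, and cancelling an idempotent by means of a transformation is the idea of \cite[Lemma 4.4]{CEF}. Our contribution is the sorting argument and the induction, which show that these few identities are already enough.

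Section \ref{sect:prelim} fixes notation, and Section \ref{sect:main} states the three theorems. The common argument is in Section \ref{sect:crit}, where it takes the form of an isomorphism criterion, Proposition \ref{prop:crit}. Sections \ref{sect:Sing}, \ref{sect:Pfd} and \ref{sect:PPfd} check its hypotheses for $\Sing(\Pfd)$, $\Pfd$ and $\PPfd$. We quote two results, Theorems \ref{thm:East} and \ref{thm:Lavers}. Both concern transformations only, and both are also quoted in \cite{CEF}.

\section{Preliminaries}\label{sect:prelim}

We follow the conventions of \cite{CEF}. Throughout, $n\geq2$ is an integer, $\bn=\{1,\ldots,n\}$ and $[i,j]=\{i,\ldots,j\}$. Maps act on the right.

\subsection{Semigroups and presentations}

Let $X^+$ and $X^*$ be the free semigroup and the free monoid on $X$, and let $R^\sharp$ be the congruence generated by a set $R$ of relations. We call $\Sgp XR$ a \emph{presentation for $S$ via $\phi$} if the morphism $\phi:X^+\to S$ induces an isomorphism $X^+/R^\sharp\to S$. Monoid presentations $\Mon XR$ are defined in the same way from $X^*$. Empty products equal $1$.

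We write $\Tn$ for the monoid of all maps $\bn\to\bn$, $\Sn$ for the symmetric group, and $\On$ for the monoid of all $u\in\Tn$ with $1u\leq\cdots\leq nu$. We also put $\Sing(\Tn)=\Tn\setminus\Sn$.

\subsection{Partition monoids}

For $A\subseteq\bn$ let $A'=\{x':x\in A\}$. An element of the \emph{partition monoid} $\Pn$ is a set partition of $\bn\cup\bn'$. It is drawn as a graph with upper row $1,\ldots,n$ and lower row $1',\ldots,n'$, whose components are the blocks. To form $ab$, identify the lower row of $a$ with the upper row of $b$, and record which vertices of the two outer rows are connected.

The submonoid $\Pfd$ consists of the partitions all of whose blocks meet $\bn'$. We identify $u\in\Tn$ with the partition having an edge from $x$ to $(xu)'$ for each $x\in\bn$. Then $\Tn$ consists of the elements of $\Pfd$ in which $1',\ldots,n'$ lie in distinct blocks. The non-units of $\Pfd$ form the ideal $\Sing(\Pfd)=\Pfd\setminus\Sn$. A partition is \emph{planar} if it can be drawn without crossings in the rectangle between the two rows. The planar elements of $\Pfd$ form the submonoid $\PPfd$, and $\PPfd\cap\Tn=\On$.

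For distinct $i,j\in\bn$, let $\ol t_{ij}\in\Tn$ send $j$ to $i$ and fix all other points. Let $\ol e_{ij}=\ol e_{ji}$ be the partition with blocks $\{i,j,i',j'\}$ and $\{x,x'\}$ for $x\neq i,j$. All of these are idempotents.

\section{Statement of the main results}\label{sect:main}

The following three theorems are the main results of \cite{CEF}.

For the first, let $X$ consist of letters $t_{ij}$ and $e_{ij}=e_{ji}$ for distinct $i,j\in\bn$, and let $\phi:X^+\to\Sing(\Pfd)$ send these to $\ol t_{ij}$ and $\ol e_{ij}$. The set $R$ comprises the relations below. The subscripts $i,j,k,l$ are distinct, except that \eqref{R8} is imposed whenever $i\neq j$ and $k\neq l$.
\begin{multicols}{2}
\noindent
\begin{gather}
t_{ij}^2=t_{ij}=t_{ji}t_{ij},\tag{R1}\label{R1}\\
t_{ij}t_{kl}=t_{kl}t_{ij},\tag{R2}\\
t_{ik}t_{jk}=t_{ik},\tag{R3}\\
t_{ij}t_{ik}=t_{ik}t_{ij}=t_{jk}t_{ij},\tag{R4}\\
t_{ki}t_{ij}t_{jk}=t_{ik}t_{kj}t_{ji}t_{ik},\tag{R5}\\
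t_{ki}t_{ij}t_{jk}t_{kl}=t_{ik}t_{kl}t_{li}t_{ij}t_{jl},\tag{R6}\label{R6}
\end{gather}
\begin{gather}
e_{ij}^2=e_{ij},\tag{R7}\label{R7}\\
e_{ij}e_{kl}=e_{kl}e_{ij},\tag{R8}\label{R8}\\
e_{ij}e_{jk}=e_{jk}e_{ki},\tag{R9}\label{R9}\\
e_{ij}t_{ij}=t_{ij},\tag{R10}\label{R10}\\
e_{jk}t_{ij}=t_{ij}e_{ik},\tag{R11}\label{R11}\\
e_{kl}t_{ij}=t_{ij}e_{kl},\tag{R12}\label{R12}\\
t_{ij}e_{ij}=e_{ij}.\tag{R13}\label{R13}
\end{gather}
\end{multicols}

\begin{thm}\label{thm:Sing}
$\Sgp XR$ is a presentation for $\Sing(\Pfd)$ via $\phi$. In particular, this semigroup is generated by idempotents.
\end{thm}

For the second, let $Y=\{s_1,\ldots,s_{n-1},e,t\}$, and let $\psi:Y^*\to\Pfd$ send $s_i$ to the transposition $(i,i+1)$, $e$ to $\ol e_{12}$, and $t$ to $\ol t_{12}$. With $w=s_2s_3s_1s_2$, the set $Q$ comprises those of the following relations whose letters all belong to $Y$.
\begin{multicols}{2}
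\noindent
\begin{gather}
s_i^2=1,\tag{Q1}\label{Q1}\\
s_is_j=s_js_i\quad(|i-j|>1),\tag{Q2}\\
s_is_js_i=s_js_is_j\quad(|i-j|=1),\tag{Q3}\label{Q3}\\
t^2=t=et=s_1t,\tag{Q4}\label{Q4}\\
e^2=e=te=s_1e=es_1,\tag{Q5}\label{Q5}\\
s_it=ts_i\quad(i>2),\tag{Q6}\label{Q6}\\
s_ie=es_i\quad(i>2),\tag{Q7}\label{Q7}
\end{gather}
\begin{gather}
ts_1s_2t=ts_1s_2s_1,\tag{Q8}\label{Q8}\\
ts_2ts_2=s_2ts_2t,\tag{Q9}\label{Q9}\\
es_2es_2=s_2es_2e,\tag{Q10}\label{Q10}\\
ts_2es_2=s_2es_2t,\tag{Q11}\label{Q11}\\
twtw=wtwt,\tag{Q12}\label{Q12}\\
ewew=wewe,\tag{Q13}\label{Q13}\\
twew=wewt.\tag{Q14}\label{Q14}
\end{gather}
\end{multicols}

\begin{thm}\label{thm:Pfd}
$\Mon YQ$ is a presentation for $\Pfd$ via $\psi$.
\end{thm}

For the third, let $Z=\{f_i,g_i,h_i:1\leq i<n\}$, and let $\xi:Z^*\to\PPfd$ send $f_i$ to $\ol t_{i,i+1}$, $g_i$ to $\ol t_{i+1,i}$, and $h_i$ to $\ol e_{i,i+1}$. So $f_i$ moves $i+1$ to $i$, and $g_i$ moves $i$ to $i+1$. The set $O$ comprises the following relations.
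\begin{multicols}{2}
\noindent
\begin{gather}
x_iy_i=y_i\quad(x,y\in\{f,g,h\}),\tag{O1}\label{O1}\\
f_if_j=f_jf_i\quad(|i-j|>1),\tag{O2}\\
g_ig_j=g_jg_i\quad(|i-j|>1),\tag{O3}\label{O3}\\
h_ih_j=h_jh_i,\tag{O4}\label{O4}\\
f_if_{i+1}f_i=f_{i+1}f_if_{i+1}=f_{i+1}f_i,\tag{O5}\\
g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1}=g_ig_{i+1},\tag{O6}\label{O6}
\end{gather}
\begin{gather}
f_ig_j=g_jf_i\quad(j\neq i,i+1),\tag{O7}\label{O7}\\
h_if_j=f_jh_i\quad(j\neq i,i-1),\tag{O8}\label{O8}\\
h_ig_j=g_jh_i\quad(j\neq i,i+1),\tag{O9}\label{O9}\\
f_ig_{i+1}=f_i,\tag{O10}\label{O10}\\
g_{i+1}f_i=g_{i+1},\tag{O11}\label{O11}\\
h_ig_{i+1}=h_{i+1}f_i.\tag{O12}\label{O12}
\end{gather}
\end{multicols}

\begin{thm}\label{thm:PPfd}
$\Mon ZO$ is a presentation for $\PPfd$ via $\xi$. In particular, this monoid is generated by idempotents.
\end{thm}

Each relation involves at most four columns of a diagram, and multiplying out its two sides shows that it holds in $\Pn$. So $\phi$, $\psi$ and $\xi$ induce morphisms on the presented semigroups, and our task is to show that these are bijective.

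\section{An isomorphism criterion}\label{sect:crit}

In this section $P$ is any one of the monoids $\Sing(\Pfd)\cup\{1\}$, $\Pfd$ and $\PPfd$. We call the last the \emph{planar case}. Let $T=P\cap\Tn$, so that $T$ is $\Sing(\Tn)\cup\{1\}$, $\Tn$ or $\On$, respectively.

\subsection{The last link of a partition}

For $1\leq i<j\leq n$, put $I_{ij}=[i,j]$ in the planar case, and $I_{ij}=\{i,j\}$ otherwise. We define two partitions, shown in Figure \ref{fig:pq}:
\begin{itemize}
\item $p_{ij}\in T$ maps all of $I_{ij}$ to $j$, and fixes the other points;
\item $q_{ij}\in P$ is obtained from $p_{ij}$ by adding $i'$ to the block $I_{ij}\cup\{j'\}$.
\end{itemize}
To compute $ap_{ij}$ or $aq_{ij}$, one merges all the blocks of $a$ that meet $I_{ij}'$, and then splits off as singletons the points of $I_{ij}'\setminus\{j'\}$ or $I_{ij}'\setminus\{i',j'\}$, respectively. In particular,
\begin{equation}\label{eq:pq}
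p_{ij}q_{ij}=q_{ij}\qquad\text{and}\qquad q_{ij}p_{ij}=p_{ij}.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.45]
\dia{0}{\draw (1,2)--(4,0) (2,2)--(2,0) (3,2)--(3,0);}{$p_{14}$}
\dia{7}{\draw (1,2)--(1,0) (2,2)--(2,0) (3,2)--(3,0);
\draw (1,2) to[bend right=35] (4,2); \draw (1,0) to[bend left=35] (4,0);}{$q_{14}$}
\dia{17}{\draw (1,2)--(4,2);}{$p_{14}$}
\dia{24}{\draw (1,0)--(1,2)--(4,2);}{$q_{14}$}
\end{tikzpicture}
\caption{The partitions $p_{14}$ and $q_{14}$ for $n=5$, in the non-planar cases (left) and the planar case (right).}
\label{fig:pq}
\end{figure}

\begin{defn}
The \emph{level} $\lev(a)$ of $a\in P$ is the least $i\geq0$ such that $(i+1)',\ldots,n'$ lie in distinct blocks of $a$. If $\lev(a)=i>0$, then there is a unique $j>i$ such that $i'$ and $j'$ share a block, and we call $(i,j)$ the \emph{last link} of $a$.
\end{defn}

The elements of level $0$ are precisely those of $T$.

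\begin{lemma}\label{lem:link}
Let $a\in P$ and $1\leq i<j\leq n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{link1} If $\lev(a)<i$, then $aq_{ij}$ has last link $(i,j)$.
\item\label{link2} If $a$ has last link $(i,j)$, then $\lev(ap_{ij})<i$ and $aq_{ij}=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under either hypothesis, no two of $i',\ldots,n'$ share a block of $a$, except possibly $i'$ and $j'$. So after the merging step, the partition induced on $[i,n]'$ consists of $I_{ij}'$ and singletons. The splitting step for $q_{ij}$ leaves only $i'$ and $j'$ together among these points, and the one for $p_{ij}$ leaves no two together. This proves \ref{link1} and the first claim in \ref{link2}.

For the second claim it is enough to show that each $x'\in I_{ij}'\setminus\{i',j'\}$ is a singleton block of $a$. Such points exist only in the planar case. There, a path from $i'$ to $j'$ confines the block of $x'$ to $[i+1,j-1]'$, and the points of this set lie in distinct blocks.
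\end{proof}

\subsection{The criterion}\label{subsect:crit}

Let $\pi:M\to P$ be a monoid morphism. Assume that $\pi$ maps some submonoid of $M$ isomorphically onto $T$, and identify this submonoid with $T$. Assume also that $M$ is generated by $T$ and elements $c_{ij}$ $(1\leq i<j\leq n)$ with $c_{ij}\pi=q_{ij}$. Put $c_{ji}=c_{ij}$ and $c_{ii}=1$, and suppose that the following hold in $M$:
\begin{enumerate}[label=\textup{\textsf{(C\arabic*)}},leftmargin=13mm]
\item\label{C1} $c_{ij}u=uc_{iu,ju}$ for all $i,j\in\bn$ and $u\in T$;
\item\label{C2} $p_{ij}c_{ij}=c_{ij}$ for all $i<j$;
\item\label{C3} $c_{ij}c_{kl}=c_{kl}c_{ij}$ for all $i<j$ and $k<l$, where in the planar case this is required only for $j\leq k$.
\end{enumerate}
If \ref{C1} holds for $u$ and for $v$, then it holds for $uv$. So it need only be checked on generators of $T$, and for $i\neq j$.

\begin{lemma}\label{lem:sort}
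Every element of $M$ can be written as
\begin{equation}\label{eq:sorted}
u\,c_{i_1j_1}\cdots c_{i_mj_m},
\end{equation}
where $u\in T$, $m\geq0$, $i_1<\cdots<i_m$, and $i_r<j_r$ for each $r$.
\end{lemma}

\begin{proof}
Let $A_i=\{c_{ij}:j\geq i\}$ and $B_i=\{c_{kl}:k,l\geq i\}$. These sets all contain $1$, and $B_n=\{1\}$. We claim that
\[
B_iA_i\subseteq A_iB_{i+1}\qquad\text{for $1\leq i<n$.}
\]
Let $j,k,l\geq i$. If $j=i$, then $c_{kl}c_{ij}=c_{kl}$ lies in $A_i$ or in $B_{i+1}$. If $j>i$, put $p=p_{ij}$. Then $kp,lp>i$, and in the planar case $kp,lp\geq j$. Applying \ref{C2}, \ref{C1}, \ref{C3} and \ref{C2} in turn gives
\[
c_{kl}c_{ij}=c_{kl}\,p\,c_{ij}=p\,c_{kp,lp}\,c_{ij}=p\,c_{ij}\,c_{kp,lp}=c_{ij}\,c_{kp,lp}\in A_iB_{i+1},
\]
as claimed. Now let $N=TA_1\cdots A_{n-1}$, which is the set of all products \eqref{eq:sorted}. Clearly $1\in N$ and $TN\subseteq N$. By \ref{C1} and the claim,
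\[
B_1N\subseteq TB_1A_1\cdots A_{n-1}\subseteq TA_1\cdots A_{n-1}B_n=N.
\]
Since $T\cup B_1$ generates $M$, it follows that $N=M$.
\end{proof}

\begin{prop}\label{prop:crit}
Under the above assumptions, $\pi$ is an isomorphism.
\end{prop}

\begin{proof}
If $m\geq1$, then repeated use of Lemma \ref{lem:link}\ref{link1} shows that the image of \eqref{eq:sorted} has last link $(i_m,j_m)$. We prove by induction on $\lev(a)$ that each $a\in P$ has exactly one preimage.

If $\lev(a)=0$, then $a\in T$. Every preimage has $m=0$, and so lies in $T$, where there is exactly one.

Otherwise, let $(i,j)$ be the last link of $a$. By Lemma \ref{lem:link}\ref{link2} and induction, $ap_{ij}$ has a unique preimage $v$. The same lemma and \eqref{eq:pq} give $(vc_{ij})\pi=ap_{ij}q_{ij}=aq_{ij}=a$. Now let $z$ be any preimage of $a$. Writing $z$ in the form \eqref{eq:sorted}, we must have $m\geq1$ and $(i_m,j_m)=(i,j)$. So $z=yc_{ij}$ for some $y\in M$, and
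\[
(yp_{ij})\pi=(y\pi)q_{ij}p_{ij}=ap_{ij}
\]
by \eqref{eq:pq}. Hence $yp_{ij}=v$, and \ref{C2} gives $z=yp_{ij}c_{ij}=vc_{ij}$.
\end{proof}

\section{Presentation for \texorpdfstring{$\Sing(\Pfd)$}{the singular ideal}}\label{sect:Sing}

The copy of $T$ required by the criterion is supplied here by a theorem of East.

\begin{thm}[{\cite[Theorem 6]{East13}}]\label{thm:East}
The letters $t_{ij}$ and relations \eqref{R1}--\eqref{R6} form a semigroup presentation for $\Sing(\Tn)$ via $t_{ij}\mapsto\ol t_{ij}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:Sing}]
Let $M$ be $X^+/R^\sharp$ with a new identity adjoined, and let $\pi:M\to\Sing(\Pfd)\cup\{1\}$ be induced by $\phi$. Theorem \ref{thm:East} gives a morphism from $T$ onto the submonoid of $M$ generated by the $t_{ij}$. Its composite with $\pi$ is the identity, so $\pi$ maps this submonoid isomorphically onto $T$.

Put $c_{ij}=e_{ij}$. As $p_{ij}=t_{ji}$, condition \ref{C2} follows from \eqref{R13}, and \ref{C3} is \eqref{R8}. For \ref{C1} with $u=t_{ij}$, relations \eqref{R10}--\eqref{R12} cover every pair except $\{i,k\}$ with $k\neq i,j$. For this pair, \eqref{R1} and \eqref{R11} give
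\[
e_{ik}t_{ij}=e_{ik}t_{ji}t_{ij}=t_{ji}e_{jk}t_{ij}=t_{ji}t_{ij}e_{ik}=t_{ij}e_{ik}.
\]
So $\pi$ is an isomorphism by Proposition \ref{prop:crit}, and the theorem follows on removing the identity from each side.
\end{proof}

\begin{rem}
The proof does not use \eqref{R7} or \eqref{R9}, so both may be deleted from $R$. For \eqref{R7} this was noted in \cite[Section 3]{CEF}.
\end{rem}

\section{Presentation for \texorpdfstring{$\Pfd$}{the full-domain partition monoid}}\label{sect:Pfd}

We state the presentation for $\Tn$ in the form in which it is quoted in \cite[Section 8]{CEF}.

\begin{thm}[{\cite[Theorem 9]{Lavers}}]\label{thm:Lavers}
A monoid presentation for $\Tn$, via the restriction of $\psi$, is given by the letters $s_1,\ldots,s_{n-1},t$ and the relations \eqref{Q1}--\eqref{Q3}, \eqref{Q6}, \eqref{Q8}, \eqref{Q9}, \eqref{Q12}, $t^2=t=s_1t$ and (if $n\geq3$) $ts_2ts_2=ts_2t$.
\end{thm}

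\begin{proof}[Proof of Theorem \ref{thm:Pfd}]
Let $M=Y^*/Q^\sharp$, and let $\pi:M\to\Pfd$ be induced by $\psi$. Only the last relation of Theorem \ref{thm:Lavers} is missing from $Q$, and we recover it by the calculation in \cite[Lemma 8.1]{CEF}. The element $t'=s_2ts_2$ commutes with $t$ by \eqref{Q9}, so \eqref{Q1}, \eqref{Q3}, \eqref{Q4} and \eqref{Q8} give
\begin{align*}
ts_2ts_2=ts_2s_1ts_2=ts_2s_1s_2t'&=ts_1s_2s_1t'\\
&=ts_1s_2tt'=ts_1s_2t't=ts_1ts_2t=ts_2t.
\end{align*}
As in Section \ref{sect:Sing}, we may now identify $\langle s_1,\ldots,s_{n-1},t\rangle$ with $T=\Tn$.

By \eqref{Q5} and \eqref{Q7}, $e$ commutes with each element of $\langle s_1,s_3,\ldots,s_{n-1}\rangle$, the stabiliser of the set $\{1,2\}$ in $\Sn$. Hence, for $i\neq j$, the element
\[
c_{ij}=\sigma^{-1}e\sigma,\qquad\text{where $\sigma\in\Sn$ and $\{1,2\}\sigma=\{i,j\}$,}
\]
does not depend on the choice of $\sigma$. Its image is $\ol e_{ij}$. Since $w=(1,3)(2,4)$, we have $c_{12}=e$, $c_{13}=s_2es_2$ and $c_{34}=wew$, whenever $n$ is large enough for these to exist.

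\pfpart{\ref{C1}} For $u\in\Sn$ this follows from the definition, so let $u=t$. We have $c_{12}t=t$ by \eqref{Q4}. By \eqref{Q11} and \eqref{Q14}, $t$ commutes with $c_{13}$ and $c_{34}$. By \eqref{Q6} it also commutes with the permutations fixing $1$ and $2$. Conjugating by these shows that $t$ commutes with every $c_{ij}$ with $2\notin\{i,j\}$. Finally, for $j\geq3$,
\[
c_{2j}t=c_{2j}s_1t=s_1c_{1j}t=s_1tc_{1j}=tc_{1j}.
\]

\pfpart{\ref{C2}} Conjugate $te=e$ by a permutation sending $1$ to $j$ and $2$ to $i$.

\pfpart{\ref{C3}} By \eqref{Q10} and \eqref{Q13}, $c_{12}$ commutes with $c_{13}$ and $c_{34}$. If $\{i,j\}\neq\{k,l\}$, then the pair $(c_{ij},c_{kl})$ is a conjugate of $(c_{12},c_{13})$ or of $(c_{12},c_{34})$.

\medskip\noindent The theorem now follows from Proposition \ref{prop:crit}.
\end{proof}

\section{Presentation for \texorpdfstring{$\PPfd$}{the planar submonoid}}\label{sect:PPfd}

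In this section $M=Z^*/O^\sharp$, the morphism $\pi:M\to\PPfd$ is induced by $\xi$, and we write $\ol z=z\pi$. The substitution $f_i\mapsto g_{n-i}$, $g_i\mapsto f_{n-i}$, $h_i\mapsto h_{n-i}$ permutes the relations in $O$. It therefore defines an automorphism of $M$, which we call \emph{reflection}. On diagrams it corresponds to relabelling each $x\in\bn$ as $x^*=n+1-x$.

We find the copy of $T=\On$ in Section \ref{subsect:On}, and the elements $c_{ij}$ in Section \ref{subsect:cij}.

\subsection{The monoid \texorpdfstring{$\On$}{of order-preserving maps}}\label{subsect:On}

The next lemma is a consequence of A\u{\i}zen\v{s}tat's presentation for $\On$ \cite{Aiz62}. We include a short proof so that the planar case is self-contained. Its first half is the known presentation for the Catalan monoid; compare \cite{Solomon}.

\begin{lemma}\label{lem:On}
The submonoid of $M$ generated by the $f_i$ and $g_i$ is mapped isomorphically onto $\On$ by $\pi$.
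\end{lemma}

\begin{proof}
Let $F$ and $G$ be the submonoids generated by the $f_i$ and by the $g_i$. Let $\On^-$ and $\On^+$ consist of the $u\in\On$ with $xu\leq x$ for all $x$, and with $xu\geq x$ for all $x$, respectively. We first show that $\pi$ maps $G$ bijectively onto $\On^+$.

For $i\leq j$ put $g_{ij}=g_i\cdots g_{j-1}$. Its image sends $[i,j]$ to $j$ and fixes the other points. By \eqref{O1}, \eqref{O3} and \eqref{O6},
\begin{equation}\label{eq:gij}
g_kg_{ij}=g_{ij}=g_{ij}g_k\qquad\text{for $i\leq k<j$.}
\end{equation}
For $u\in\On^+$ put $W(u)=g_{n,nu}\cdots g_{2,2u}g_{1,1u}$. This has image $u$, since the factors before $g_{x,xu}$ fix $x$, and those after it fix $xu$. Given $k<n$, put $a=ku$ and $b=(k+1)u$, so that $a\leq b$. The letter $g_k$ commutes with $g_{x,xu}$ for $x\geq k+2$, and \eqref{eq:gij} gives
\[
g_k\cdot g_{k+1,b}\,g_{ka}=g_{kb}\,g_{ka}=g_{kb}=g_{k+1,b}\,g_{kb}.
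\]
Thus $g_kW(u)=W(\ol g_ku)$. As $W(1)=1$, induction on length gives $z=W(\ol z)$ for all $z\in G$. So $G\to\On^+$ is bijective, and by reflection so is $F\to\On^-$.

For $u\in\On$, define $u^\pm\in\On^\pm$ by $xu^-=\min(x,xu)$ and $xu^+=\max(x,xu)$. Then $u=u^-u^+$, because $xu<x$ implies $(xu)u\leq xu$. This proves surjectivity.

For injectivity, consider a shortest word in the $f_i$ and $g_i$ representing a given element $z$. If $j\in\{i,i+1\}$, then $f_ig_j$ and $g_jf_i$ each equal a single letter, by \eqref{O1}, \eqref{O10} and \eqref{O11}. So in a shortest word, any neighbouring $f_i$ and $g_j$ can be swapped by \eqref{O7}, and the result is again shortest. Hence $z=z_1z_2=z_2z_1$, where $z_1\in F$ and $z_2\in G$ are formed from the letters of each kind. In passing from $z_1z_2$ to $z_2z_1$, every letter of $z_1$ is swapped with every letter of $z_2$, so $f_{x-1}$ and $g_x$ cannot both occur. These are the only letters that move $x$. Thus one of $\ol z_1,\ol z_2$ fixes $x$, and the other sends $x$ to $x\ol z$. Since $x\ol z_1\leq x\ol z_2$, we obtain $\ol z_1=\ol z^{\,-}$ and $\ol z_2=\ol z^{\,+}$. So $\ol z$ determines $z_1$ and $z_2$, and hence $z$.
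\end{proof}

\subsection{Applying the criterion}\label{subsect:cij}

We identify the submonoid in Lemma \ref{lem:On} with $T=\On$, so that $p_{ij}=g_i\cdots g_{j-1}$. For $i<j$ define
\[
c_{ij}=h_ig_{i+1}\cdots g_{j-1}.
\]
This is the word $\alpha_{ij}$ of \cite[Section 9.4]{CEF}. Since $\ol h_i=q_{i,i+1}$ and $q_{ij}\ol g_j=q_{i,j+1}$, we have $c_{ij}\pi=q_{ij}$. Since $h_i=c_{i,i+1}$, the monoid $M$ is generated by $T$ and the $c_{ij}$.

\begin{lemma}\label{lem:cij}
If $i\leq k<j$, then
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{cij1} $c_{ij}=h_k(f_{k-1}\cdots f_i)(g_{k+1}\cdots g_{j-1})$,
\item\label{cij2} $f_kc_{ij}=g_kc_{ij}=c_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=i$, part \ref{cij1} is the definition. To pass from $k$ to $k+1$, move $g_{k+1}$ to the left of $f_{k-1}\cdots f_i$ by \eqref{O7}, and apply \eqref{O12}. Part \ref{cij2} follows from \ref{cij1} and \eqref{O1}.
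\end{proof}

The case $k=j-1$ of \ref{cij1} reads
\begin{equation}\label{eq:right}
c_{ij}=h_{j-1}f_{j-2}\cdots f_i,
\end{equation}
and it follows that reflection sends $c_{ij}$ to $c_{j^*i^*}$.

\begin{proof}[Proof of Theorem \ref{thm:PPfd}]
By Proposition \ref{prop:crit}, it remains to check \ref{C1}--\ref{C3}.

\pfpart{\ref{C1}} By reflection it suffices to treat $u=f_k$, which moves only the point $k+1$. Let $i<j$.
\begin{itemize}
\item If $k+1\notin[i,j]$, then $f_k$ commutes with each letter of $h_ig_{i+1}\cdots g_{j-1}$, by \eqref{O7} and \eqref{O8}.
\item If $k+1=i$, then $c_{ij}f_k=c_{kj}=f_kc_{kj}$, by \eqref{eq:right} and Lemma \ref{lem:cij}\ref{cij2}.
\item If $i<k+1<j$, then in $c_{ij}f_k$ we move $f_k$ to the left by \eqref{O7}, until $g_{k+1}$ absorbs it by \eqref{O11}. So $c_{ij}f_k=c_{ij}=f_kc_{ij}$, using Lemma \ref{lem:cij}\ref{cij2}.
\item If $k+1=j$, then $c_{ij}$ is $c_{ik}g_k$ (if $k>i$) or $c_{ik}h_k$ (if $k=i$, when $c_{ik}=1$). So $c_{ij}f_k=c_{ik}f_k=f_kc_{ik}$, by \eqref{O1} and the first case.
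\end{itemize}

\pfpart{\ref{C2}} As $p_{ij}=g_i\cdots g_{j-1}$, this follows from Lemma \ref{lem:cij}\ref{cij2}.

\pfpart{\ref{C3}} For $i<j\leq k<l$, write $c_{ij}=h_ig_{i+1}\cdots g_{j-1}$ and $c_{kl}=h_{l-1}f_{l-2}\cdots f_k$. Every subscript in the first word is less than every subscript in the second. So each letter of the first commutes with each letter of the second, by \eqref{O4} and \eqref{O7}--\eqref{O9}.
\end{proof}

\footnotesize
\begin{thebibliography}{99}

\bibitem{Aiz58}
A.~J. A\u{\i}zen\v{s}tat.
Defining relations of finite symmetric semigroups.
\emph{Mat. Sb. N.S.}, 45(87):261--280, 1958.

\bibitem{Aiz62}
A.~J. A\u{\i}zen\v{s}tat.
The defining relations of the endomorphism semigroup of a finite linearly ordered set.
\emph{Sibirsk. Mat. \v Z.}, 3:161--169, 1962.

\bibitem{CEF}
L.~Carroll, J.~East, and M.~Fresacher.
Presentations for semigroups of full-domain partitions.
\emph{Internat. J. Algebra Comput.}, 36(5):531--579, 2026.
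Section and result numbers refer to arXiv:2507.05497.

\bibitem{CDEGZ}
S.~Carson, I.~Dolinka, J.~East, V.~Gould, and R.-e. Zenab.
Product decompositions of semigroups induced by action pairs.
\emph{Dissertationes Math.}, 587:1--180, 2023.

\bibitem{East11}
J.~East.
Generators and relations for partition monoids and algebras.
\emph{J. Algebra}, 339:1--26, 2011.

\bibitem{East13}
J.~East.
Defining relations for idempotent generators in finite full transformation semigroups.
\emph{Semigroup Forum}, 86(3):451--485, 2013.

\bibitem{EG}
J.~East and R.~D. Gray.
Ehresmann theory and partition monoids.
\emph{J. Algebra}, 579:318--352, 2021.

\bibitem{FitzGerald}
D.~G. FitzGerald.
A presentation for the monoid of uniform block permutations.
\emph{Bull. Austral. Math. Soc.}, 68(2):317--324, 2003.

\bibitem{Jones}
V.~F.~R. Jones.
The Potts model and the symmetric group.
In \emph{Subfactors (Kyuzeso, 1993)}, pages 259--267. World Sci. Publ., River Edge, NJ, 1994.

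\bibitem{Lavers}
T.~G. Lavers.
The theory of vines.
\emph{Comm. Algebra}, 25(4):1257--1284, 1997.

\bibitem{Martin}
P.~Martin.
Temperley--Lieb algebras for nonplanar statistical mechanics---the partition algebra construction.
\emph{J. Knot Theory Ramifications}, 3(1):51--82, 1994.

\bibitem{Solomon}
A.~Solomon.
Catalan monoids, monoids of local endomorphisms, and their presentations.
\emph{Semigroup Forum}, 53(3):351--368, 1996.

\bibitem{Stokes}
T.~Stokes.
Left restriction monoids from left $E$-completions.
\emph{J. Algebra}, 608:143--185, 2022.

\end{thebibliography}

\end{document}
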